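\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nat}{\mathbb N}
\newcommand{\qU}{\mathsf U}
\newcommand{\pU}{\mathsf U_1}
\newcommand{\mso}{\textup{MSO}}
\newcommand{\msoU}{\textup{MSO}+\ensuremath{\mathsf U}}
\newcommand{\msoW}{\textup{MSO}+\ensuremath{\mathsf U_1}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\title{A short proof that unbounded gaps define the quantifier $\mathsf U$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bojańczyk, Daviaud, Guillon, Penelle and Sreejith showed that adding the unbounding quantifier $\qU$ to \mso{} on $\omega$-words gives the same expressive power as adding the predicate $\pU$, which says that a set of positions has arbitrarily long gaps. We give a short proof of this theorem that relies on no earlier result. Each occurrence of $\qU$ is replaced by a fixed formula, which guesses a single set whose gaps are meant to have sizes $1;\ 2,1;\ 3,2,1;\ \ldots$ The formula is shown to be correct by one greedy construction and one induction.
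\end{abstract}

\maketitle

\section{Introduction}

Our subject is the expressive power of two extensions of monadic second-order logic (\mso) over $\omega$-words. For plain \mso, satisfiability is decidable by Büchi's theorem~\cite{Buchi62}, but the logic cannot say that a quantity is unbounded. To allow such statements, Bojańczyk~\cite{Boj04} introduced a quantifier on the sizes of finite sets:
\[
\qU X\,\varphi(X):\quad\text{``the finite sets $X$ that satisfy $\varphi(X)$ have unbounded size''.}
\]
The resulting logic is called \msoU. Fragments of it were shown decidable in~\cite{BC17}, while the full logic was shown undecidable in~\cite[Theorem~1.1]{BPT16}.

A more modest extension, called \msoW, was studied by Bojańczyk, Daviaud, Guillon, Penelle and Sreejith~\cite{BDGPS20}. It adds to \mso{} only a predicate on sets of positions:
\[
\pU(X):\quad\text{``the distances between consecutive elements of $X$ are unbounded''.}
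\]

\begin{example}
The predicate $\pU$ is true of the set of squares. It is false of the set of even numbers and of every finite set.
\end{example}

The quantifier counts the elements of a set however far apart they lie, whereas the predicate only measures intervals. The main theorem of~\cite{BDGPS20} says that this makes no difference.

\begin{theorem}[{\cite[Theorem~1.3]{BDGPS20}}]\label{thm:main}
Every formula of \msoU{} can be effectively translated into a formula of \msoW{} that is equivalent to it over $\omega$-words, and conversely. In particular, the two logics define the same languages.
\end{theorem}

It follows that \msoW{} is undecidable, which makes it a convenient source of reductions. The theorem is used in this way for \mso{} with quantification over ultimately periodic sets~\cite{BDGPS20}, and for \mso{} extended with any language that has a neutral letter and is not $\omega$-regular~\cite{BKSZ20}.

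The only proof of Theorem~\ref{thm:main} that we know of is the original one. It first replaces $\qU$ by an intermediate binary predicate, and reduces that predicate to unboundedness of the dimension of a sequence of vectors. It then separates two cases, with coordinates bounded or tending to infinity. The second case is settled by a characterisation in terms of \emph{asymptotic mixes}, one half of which is imported from~\cite[Lemma~2.2]{BPT16}. More recently, it was noted in~\cite[Appendix~C.1]{KNPS26} that the reduction of~\cite{BPT16} can be adapted to use only a boundedness predicate for intervals. That observation concerns undecidability, and does not provide a translation of~$\qU$.

The contribution of this paper is a direct translation of $\qU$, which needs neither an intermediate logic nor vector sequences. The idea is as follows. Given larger and larger sets, we attach to some elements of the $n$-th set intervals whose sizes count down from $n$ to $1$. The sizes of all these intervals are unbounded, and yet a family of bounded size stays bounded when each of its intervals is replaced by the preceding one. Both facts can be stated using $\pU$. Together they imply that no bounded number of such backward steps leads from the intervals of size $1$ to all the others. This certifies that the sets are large.

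Several ingredients come from earlier work. Choosing witnesses for $\qU$ from left to right is done in~\cite[Lemma~2.2]{BDGPS20}, where it is attributed to Bojańczyk and Colcombet. The staircase $1;\ 1,2;\ 1,2,3;\ \ldots$ is used in~\cite[Section~2.3]{BC17} to disprove closure under complement, and a truncated staircase appears in the proof of~\cite[Lemma~3.3]{BDGPS20}. Comparing two sequences through the index sets on which they are bounded is the idea behind asymptotic equivalence~\cite{BPT16}, which is applied to neighbouring intervals in~\cite{BDGPS20,BKS19}. The new step is to compare one sequence with its own shift, and to iterate the comparison.

\subsection*{Outline of the paper}
In Section~\ref{sec:gaps} we characterise the quantifier $\qU$ in terms of gaps (Lemma~\ref{lem:key}) and derive Theorem~\ref{thm:main} from this characterisation. The lemma is proved in Section~\ref{sec:proof}.

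\section{How \msoW{} talks about families of gaps}\label{sec:gaps}

Positions are the elements of $\Nat=\{0,1,2,\ldots\}$. A \emph{gap} of a set $Z\subseteq\Nat$ is a nonempty interval $\{a+1,\ldots,b-1\}$, where $a<b$ are consecutive elements of $Z$. Thus $\pU(Z)$ holds if and only if the gaps of $Z$ have unbounded size. The gaps of $Z$ are ordered from left to right, and the \emph{successor} of a gap is the next one, if there is any. A \emph{run} is a finite, possibly empty, sequence of consecutive gaps.

A family of intervals can be stored in a single set:
\begin{itemize}
\item[$(\star)$] Let $\G$ be a family of nonempty finite intervals which avoid $0$ and are pairwise disjoint and non-adjacent. Then the gaps of $\Nat\setminus\bigcup\G$ are exactly the members of $\G$.
\end{itemize}
Indeed, the two positions flanking a member of $\G$ lie outside $\bigcup\G$, so each member is a gap, and no position is left for any other gap. In particular, $(\star)$ applies to every family of gaps of a given set.

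\begin{lemma}\label{lem:key}
A family $\F$ of finite subsets of $\Nat$ contains sets of arbitrarily large size if and only if some set $Z\subseteq\Nat$ satisfies the following three conditions.
\begin{enumerate}
\item\label{c:unb} $\pU(Z)$ holds.
\item\label{c:shift} For all $V,W\subseteq\Nat$, if every gap of $V$ is a gap of $Z$ whose successor in $Z$ is a gap of $W$, then $\pU(V)$ implies $\pU(W)$.
\item\label{c:hit} For every run of gaps of $Z$ in which no gap is a singleton, some $X\in\F$ intersects all the gaps of the run.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:key}]
In one direction, replace each atom $\pU(X)$ by $\qU Y\,\text{``$Y$ is a gap of $X$''}$. The property in quotes is first-order.

In the other direction, we eliminate the occurrences of $\qU$ starting from the innermost ones. Consider $\qU X\,\varphi(X)$, where $\varphi$ is in \msoW{} and may have other free variables. We use the following first-order abbreviations, in which a gap is named by the two positions that flank it:
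\begin{align*}
\mathrm{gap}_Z(a,b)&\equiv a\in Z\wedge b\in Z\wedge a+1<b\wedge\forall x\,(a<x<b\to x\notin Z),\\
\mathrm{succ}_Z(a,b,c,d)&\equiv \mathrm{gap}_Z(a,b)\wedge\mathrm{gap}_Z(c,d)\wedge b\le c\wedge\forall x\,(b\le x\le c\to x\in Z),\\
\mathrm{shift}_Z(V,W)&\equiv \forall a,b\,\bigl(\mathrm{gap}_V(a,b)\to\exists c,d\,(\mathrm{succ}_Z(a,b,c,d)\wedge\mathrm{gap}_W(c,d))\bigr),\\
\mathrm{wide}_Z(s,t)&\equiv \forall a,b\,\bigl(s\le a\wedge b\le t\wedge\mathrm{gap}_Z(a,b)\to a+2<b\bigr),\\
\mathrm{hit}_Z(X,s,t)&\equiv \forall a,b\,\bigl(s\le a\wedge b\le t\wedge\mathrm{gap}_Z(a,b)\to\exists x\in X\ a<x<b\bigr),\\
\mathrm{fin}(X)&\equiv\exists y\,\forall x\,(x\in X\to x<y).
\end{align*}
With all auxiliary variables chosen fresh, replace $\qU X\,\varphi(X)$ by
\[
\exists Z\left(
\begin{aligned}
&\pU(Z)\\
{}\wedge{}\ &\forall V,W\,\bigl(\mathrm{shift}_Z(V,W)\wedge\pU(V)\to\pU(W)\bigr)\\
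{}\wedge{}\ &\forall s,t\,\bigl(\mathrm{wide}_Z(s,t)\to\exists X\,(\mathrm{fin}(X)\wedge\varphi(X)\wedge\mathrm{hit}_Z(X,s,t))\bigr)
\end{aligned}
\right).
\]
Fix an $\omega$-word and values for the other free variables of $\varphi$, and let $\F$ be the family of finite sets that satisfy $\varphi$. A run is the same thing as the sequence of all gaps lying between two positions $s$ and $t$. The three lines of the formula therefore state conditions \eqref{c:unb}, \eqref{c:shift} and \eqref{c:hit}. By Lemma~\ref{lem:key}, the formula is equivalent to $\qU X\,\varphi(X)$.
\end{proof}

\section{Expressing unboundedness of sizes}\label{sec:proof}

It remains to prove the two implications of Lemma~\ref{lem:key}.

\subsection{From large sets to the three conditions}
Assume that $\F$ contains sets of arbitrarily large size. For $n=1,2,\ldots$ we place a group of $n$ intervals, of sizes $n,n-1,\ldots,1$, to the right of the earlier groups.

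Let $p\ge1$ exceed by at least $2$ every position used by the earlier groups. Choose $X_n\in\F$ with at least $p+n(n+1)$ elements. At least $n(n+1)$ of them are greater than or equal to $p$. Keeping one in every $n+1$ of these, we obtain elements
\[
p\le x_1<\cdots<x_n\quad\text{of $X_n$, with}\quad x_{j+1}-x_j\ge n+1\quad\text{for all $j<n$.}
\]
The $n$-th group consists of the intervals $\{x_j,\ldots,x_j+n-j\}$ for $j=1,\ldots,n$. Here is a picture for $n=3$, where the positions in the intervals are white:
\[
\cdots\;{\bullet}\;
\underbrace{\overset{x_1}{\circ}\;{\circ}\;{\circ}}_{3}\;{\bullet}\;{\bullet}\;
\underbrace{\overset{x_2}{\circ}\;{\circ}}_{2}\;{\bullet}\;{\bullet}\;{\bullet}\;{\bullet}\;
\underbrace{\overset{x_3}{\circ}}_{1}\;{\bullet}\;\cdots
\]
The intervals of all groups avoid $0$ and are pairwise disjoint and non-adjacent. By $(\star)$ they are the gaps of a set $Z$. From left to right, their sizes are
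\[
1;\quad 2,1;\quad 3,2,1;\quad 4,3,2,1;\quad\ldots
\]
These sizes are unbounded, which gives~\eqref{c:unb}. The size of a gap exceeds that of its successor by at most $1$. Hence, for $V$ and $W$ as in~\eqref{c:shift}, if the gaps of $W$ have size at most $k$ then those of $V$ have size at most $k+1$. This gives~\eqref{c:shift}. Finally, every group ends with a singleton, so a run without singletons lies within one group, say the $n$-th. The set $X_n$ intersects every gap of that group, which gives~\eqref{c:hit}.

\subsection{From the three conditions to large sets}
Assume that $Z$ satisfies the three conditions and, towards a contradiction, that all sets in $\F$ have at most $m$ elements. By~\eqref{c:unb}, the set $Z$ has infinitely many gaps $G_0,G_1,\ldots$, listed from left to right. For each $k\in\Nat$, use $(\star)$ to obtain a set $Z_k$ whose gaps are exactly
\[
\text{the gaps $G_i$ such that $G_{i+k}$ is a singleton.}
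\]

We show by induction on $k$ that the gaps of $Z_k$ have bounded size. Those of $Z_0$ are singletons. If $G_i$ is a gap of $Z_{k+1}$, then its successor $G_{i+1}$ is a gap of $Z_k$. Condition~\eqref{c:shift}, with $V=Z_{k+1}$ and $W=Z_k$, thus gives the induction step.

No set in $\F$ can intersect $m+1$ disjoint gaps. So by~\eqref{c:hit}, for every $i$, one of $G_i,\ldots,G_{i+m}$ is a singleton. In other words, every gap of $Z$ is a gap of one of the finitely many sets $Z_0,\ldots,Z_m$. The gaps of $Z$ therefore have bounded size, contradicting~\eqref{c:unb}. This completes the proof of Lemma~\ref{lem:key}, and with it the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}

We have defined $\qU X\,\varphi(X)$ by a fixed formula that uses $\varphi$ once and $\pU$ three times, so the translations in both directions have linear size. Lemma~\ref{lem:key} makes no definability assumption on the family $\F$. The same translations therefore remain correct when further predicates or quantifiers are added to both logics.

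\end{document}
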